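\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{\textbf{Determination of the best constant in Hua's estimate for prime powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hua's estimate bounds a complete exponential sum of degree $k$
modulo $p^m$ by a constant times $p^{m(1-1/k)}$. We prove that the
smallest constant which is valid for all degrees and all prime
powers is $2.371078\ldots$, and that it is attained only for $p=2$
and $k=8$.
\end{abstract}

\section{Introduction}

The constant in Hua's estimate for complete exponential sums has
been lowered many times since 1940. In this paper, we will find its
exact value for prime power moduli. Let $p$ be a prime and let
$f \in \mathbb{Z}[x]$ have degree $k$. Suppose that $f$ is
primitive, by which we mean that $p$ does not divide all
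coefficients of $f(x)-f(0)$. For $m \geq 1$, put
\[
S(f,p^m) = \sum_{x=1}^{p^m} e\left( \frac{f(x)}{p^m} \right)
\qquad \mbox{and} \qquad
R(f,p^m) = \frac{|S(f,p^m)|}{p^{m(1-1/k)}},
\]
where $e(x)=\exp(2\pi \sqrt{-1}\,x)$. Hua's estimate says that
$R(f,p^m)$ is bounded, and the exponent $1-1/k$ cannot be improved.
It is a basic tool of the circle method, where it controls the
singular series.

The first result is due to Mordell \cite{Mordell}, who considered
the case $m=1$. Hua \cite{Hua} obtained for every $m$ a bound on
$R(f,p^m)$ which depends only on $k$. Nechaev \cite{Nechaev} and
Chen \cite{Chen} showed that $R(f,p^m) \leq 1$ if $k>2$ and
$p>(k-1)^{2k/(k-2)}$, so the difficulty lies with the primes that
are small compared to the degree. Nechaev and Topunov
\cite{NechaevTopunov} treated the degrees three and four, where they
found the constants $1.986\ldots$ and $2.263\ldots$.

For arbitrary degree, Cochrane and Zheng \cite{CZChalk} proved that
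$R(f,p^m) \leq 4.41$. The best published bound that we know of is
$R(f,p^m) \leq 2.815$, obtained by Cochrane \cite{Cochrane} in 2025.
If $p$ is fixed and $k$ tends to infinity, his bounds tend to
$2^{19/17}$ for $p=2$, to $3^{3/5}$ for $p=3$ and to $p^{2/(p+1)}$
for $p \geq 5$ (see also \cite[Section 6.1]{CKOSW}). They were
recently applied to mixed character sums \cite{CochraneGranville}
and to congruences with restricted variables \cite{CKOSW}. We will
prove that the supremum of $R(f,p^m)$ over all $f$, $p$ and $m$ is
\begin{equation} \label{constant}
C := \left| \sqrt{2} \, e\Big(\frac{29}{4096}\Big)
+ \frac{1}{\sqrt{2}} \, e\Big(\frac{1}{128}\Big)
+ \frac{1}{4} \right| = 2.371078\ldots,
\end{equation}
and that it is attained by $7x^8+8x^6-322x^4+848x^2$ modulo
$2^{12}$. We also show that the best constant for a fixed prime $p$
tends to $p^{1/(p-1)}$ when the degree tends to infinity.

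We will use Hua's recursion over the critical points of $f$, in the
form given by Cochrane and Zheng \cite{CZPure,CZChalk}. At each step,
one has to compare several roots with a single root that carries
their total multiplicity. Comparisons of this kind occur in
\cite{CZChalk} and \cite{Cochrane}, and a version for integrals of
$|f|^s$ was proved with a convexity argument by Ibadula and Segers
\cite[Lemmas 2 and 3]{IbadulaSegers}. In Section 3, such a comparison
disposes of the odd primes. The prime two requires more. In Section
4, we measure how much is gained when two roots have different
multiplicities, and we show that two double roots force a
cancellation in the one case where we need it. Together with a parity
condition on $f'$, this leaves only the degree eight. Finally, in
Section 5, we reduce this degree to a single configuration of
critical points and determine how well the phases of their
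contributions can be aligned. The numerical inequalities in the
proofs are evaluations of explicit elementary expressions.

\section{Definitions and basic tools}

Let $\psi$ be the additive character of $\mathbb{Q}_p$ which is
trivial on $\mathbb{Z}_p$ and satisfies $\psi(a/p^m)=e(a/p^m)$ for
$a \in \mathbb{Z}$. If no modulus is mentioned, a congruence between
elements of $\mathbb{Q}_p$ is meant modulo $\mathbb{Z}_p$. For a
non-constant polynomial $g \in \mathbb{Q}_p[x]$, put
\[
I(g) = \int_{\mathbb{Z}_p} \psi(g(x)) \, dx,
\]
where $\mathbb{Z}_p$ has Haar measure 1. We refer to $|I(g)| \leq 1$
as the trivial bound.

Write $g'=p^{-\tau}h$, where $\tau \in \mathbb{Z}$ and where
$h \in \mathbb{Z}_p[x]$ has a non-zero reduction $\bar{h}$ modulo
$p$. We call $\tau$ the \textsl{level} of $g$. For
$a \in \mathbb{Z}_p$, let $\mu(a) \geq 0$ be the multiplicity of the
residue class of $a$ as a root of $\bar{h}$. The numbers
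$\mu(0),\ldots,\mu(p-1)$ are called the \textsl{multiplicities} of
$g$. We say that $g$ is of \textsl{type} $\nu$ if, for every
$j>\nu$, the coefficient of $x^j$ in $h$ is divisible by
$p^{j-\nu}$. In this case $\deg \bar{h} \leq \nu$, so the sum of the
multiplicities is at most $\nu$. A polynomial of type $\nu$ is also
of type $\nu+1$. Level and type do not change if we translate the
variable by an element of $\mathbb{Z}_p$.

Put $g_a(y)=g(a+py)$. Then $I(g_a)$ depends only on $a$ modulo $p$,
and
\begin{equation} \label{recursion}
I(g) = \frac{1}{p} \sum_{a=0}^{p-1} I(g_a).
\end{equation}
If we write $h(a+x)=\sum_j h_jx^j$, we have
\begin{equation} \label{taylor}
g_a(y) = g(a) + \sum_{j \geq 0} \frac{h_j \, p^{j+1-\tau}}{j+1} \, y^{j+1}.
\end{equation}

Let us relate this to the sums of the introduction. It is convenient
to allow primitive polynomials $f$ with coefficients in
$\mathbb{Z}_p$. Throughout the paper, $k$ is the degree of $f$ and
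$p^t$ is the highest power of $p$ which divides $f'$. If the
coefficient of $x^j$ in $f$ is a unit, then $p^t$ divides $j$, and
hence $p^t \leq k$. The polynomial $g=f/p^m$ has level $\tau=m-t$ and
type $k-1$, and
\begin{equation} \label{ratio}
R(f,p^m) = p^{(\tau+t)/k} \, |I(g)|.
\end{equation}
For $k=1$ the sum vanishes. For $k=2$, the classical evaluation of
quadratic Gauss sums gives $R(f,p^m) \leq \sqrt{2}$. We therefore
suppose in Sections 3 and 4 that $k \geq 3$.

The following lemma is well known (see \cite{CZPure}), and we prove
it for completeness. Put $\tau_0=2$ if $p$ is odd and $\tau_0=3$ if
$p=2$.

\vspace{0.5cm}

\noindent \textbf{Lemma 1.} Let $g$ have level $\tau \geq \tau_0$,
let $a \in \mathbb{Z}_p$ and put $\mu=\mu(a)$. Then,
\begin{enumerate}
\item $g_a$ is of type $\mu$, and its level is at least
$\tau-\mu-1$ and at most $\tau-1$,
\item $I(g_a)=0$ if $\mu=0$, and
\item $|I(g_a)| \leq p^{1-\tau/2}$ if $\mu=1$.
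\end{enumerate}

\noindent \textbf{Proof.} (1) We have
$g_a'=p^{1-\tau}\sum_j h_jp^jy^j$, and $h_\mu$ is a unit. So the
least valuation $\sigma$ of the numbers $h_jp^j$ satisfies
$0 \leq \sigma \leq \mu$. The polynomial $g_a$ has level
$\tau-1-\sigma$ and type $\sigma$.

(2) By (\ref{taylor}), we have $g_a=g(a)+p^{1-\tau}P$ with
$P \in \mathbb{Z}_p[y]$ and $P' \equiv h_0 \bmod p$. By Hensel's
lemma, $P$ maps each residue class modulo $p$ isometrically onto a
residue class. If $\tau \geq 3$, the function
$u \mapsto \psi(p^{1-\tau}u)$ has integral zero on each residue
class. If $\tau=2$, then $p$ is odd and $P \equiv h_0y \bmod p$, so
the integral is again zero.

(3) By Hensel's lemma, we may choose $a$ in its residue class such
that $h_0=0$. Then $g_a$ has level $\tau-2$, one of its
multiplicities is 1 and the others are 0. If $\tau-2 \geq \tau_0$, we
conclude by (\ref{recursion}), the second statement and induction on
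$\tau$. The case $\tau=2$ is trivial. In the three remaining cases,
we use (\ref{taylor}).

If $p$ is odd and $\tau=3$, then
$g_a(y)-g(a) \equiv h_1y^2/(2p)+h_2y^3/3$. The last term can be
dropped if $p>3$ and replaced by $h_2y/3$ if $p=3$. We get a
quadratic Gauss sum, so $|I(g_a)|=p^{-1/2}$. If $p=2$ and $\tau=3$,
then $g_a(y)-g(a) \equiv h_1y^2/4+h_3y^4/2$. This is $0$ for even $y$
and a fixed value $\pm 1/4$ for odd $y$, so $|I(g_a)|=2^{-1/2}$. If
$p=2$ and $\tau=4$, then $g_a(2z)-g(a) \equiv h_1z^2/2$. The even $y$
contribute nothing, so $|I(g_a)| \leq 1/2$. $\qquad \Box$

\vspace{0.5cm}

We will also need Weil's bound \cite{Weil}: if the reduction of
$P \in \mathbb{Z}_p[x]$ modulo $p$ has degree $d$ with $1 \leq d<p$,
then $|S(P,p)| \leq (d-1)\sqrt{p}$.

\section{Bounds for an arbitrary prime}

\noindent \textsl{Setting of Propositions 1 and 2.} Fix $p$ and let
$W_1,W_2,\ldots$ be real numbers which are at least 1. For
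$1 \leq \mu \leq \nu$, put
\[
F_\mu(\tau) = \min \Big\{ \frac{1}{p}, \, W_\mu p^{-\tau/(\mu+1)} \Big\},
\qquad
B(\mu,\nu) = \max_{\tau \in \mathbb{R}} \; p^{\tau/(\nu+1)}
\min \Big\{ 1, \, \frac{\nu}{\mu} F_\mu(\tau) \Big\}.
\]
The function which we maximize increases as long as the last minimum
is constant, and it does not increase afterwards. Therefore
\begin{equation} \label{B}
B(\mu,\nu) = \left\{ \begin{array}{ll}
\dfrac{\nu}{p\mu} \, (pW_\mu)^{(\mu+1)/(\nu+1)} & \mbox{if } \nu \leq p\mu, \\[3mm]
(\nu W_\mu/\mu)^{(\mu+1)/(\nu+1)} & \mbox{if } \nu \geq p\mu.
\end{array} \right.
\end{equation}
In particular, $B(\nu,\nu)=W_\nu$. We call the sequence
\textsl{admissible} if the following holds for every $\nu \geq 2$.
\begin{enumerate}
\item[(a)] $W_\nu^{\nu+1} \geq \min\{p,\nu^2\}$ if $p$ is odd, and
$W_\nu^{\nu+1} \geq 4$ if $p=2$.
\item[(b)] $W_\nu \geq B(\mu,\nu)$ for $1 \leq \mu<\nu$.
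\end{enumerate}

\vspace{0.3cm}

\noindent \textbf{Proposition 1.} Suppose that the sequence is
admissible. Then every $g$ of type $\nu \geq 2$ and level $\tau$
satisfies $|I(g)| \leq W_\nu \, p^{-\tau/(\nu+1)}$. In particular,
\begin{equation} \label{RW}
R(f,p^m) \leq p^{t/k} \, W_{k-1}.
\end{equation}

\noindent \textbf{Proof.} We use induction on $\tau$, for all $\nu$
at once. If $\tau<\tau_0$, the trivial bound and (a) are enough,
except when $p$ is odd, $\tau=1$ and $\nu^2<p$. In that case
$p \geq \nu+3$, and
\[
g(x)=g(0)+\sum_j \frac{h_j}{p(j+1)} \, x^{j+1},
\]
where the $h_j$ are the coefficients of $h$. The terms with $j>\nu$
have integral coefficients. Indeed, $h_j/p$ is divisible by
$p^{j-\nu-1}$, and if $p^s$ divides $j+1$ with $s \geq 1$, then
$j-\nu-1 \geq p^s-p+1 \geq s$. Weil's bound applies to the other
terms and gives $|I(g)| \leq (\nu^2/p)^{1/2} \leq
(\nu^2/p)^{1/(\nu+1)}$, which is enough by (a).

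Let now $\tau \geq \tau_0$. The classes with $\mu(a)=0$ do not
contribute to (\ref{recursion}). For the others, Lemma 1 and the
induction hypothesis give
\begin{equation} \label{oneroot}
p^{-1} |I(g_a)| \leq F_{\mu(a)}(\tau).
\end{equation}
Choose $\mu \in \{1,\ldots,\nu\}$ for which $F_\mu(\tau)/\mu$ is
maximal. The sum of the multiplicities is at most $\nu$, so
$|I(g)| \leq (\nu/\mu)F_\mu(\tau)$. Together with the trivial bound,
this yields $p^{\tau/(\nu+1)}|I(g)| \leq B(\mu,\nu) \leq W_\nu$.
Finally, (\ref{RW}) follows from (\ref{ratio}). $\qquad \Box$

\vspace{0.5cm}

\noindent \textbf{Proposition 2.} We have that
\begin{enumerate}
\item $R(f,p^m) \leq p^{1/(p-1)} k^{3/k}$ for every prime $p$, and
\item $R(f,p^m)<2.362$ if $p$ is odd.
\end{enumerate}

\noindent \textbf{Proof.} (1) By (\ref{RW}) and $p^t \leq k$, it is
enough to show that the sequence
$W_\nu=p^{1/(p-1)}\nu^{2/(\nu+1)}$ is admissible. Condition (a) is
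clear. Put $r=\nu/\mu$. From (\ref{B}), we get
\[
(\nu+1) \log_p \frac{B(\mu,\nu)}{W_\nu} = \mu D(r) - \log_p r,
\]
where
\[
D(r) = r\log_p \frac{r}{p} + \frac{p-r}{p-1} \quad \mbox{if } r \leq p,
\qquad
D(r) = \log_p r - \frac{r-1}{p-1} \quad \mbox{if } r \geq p.
\]
Both expressions vanish at $r=1$ and at $r=p$. The first one is
convex and the second one is concave. Hence $D(r) \leq 0$ for all
$r \geq 1$, and (b) follows.

(2) Let $p$ be odd and take $W_1=1$. By (\ref{B}),
\begin{equation} \label{B1}
B(1,\nu) \leq \nu^{2/(\nu+1)} \leq 4^{2/5} < 7/4.
\end{equation}
If $\mu \geq 2$ and $pW_\mu \geq 4$, which will hold for all our
choices, we also have
\begin{equation} \label{B2}
B(\mu,\nu) \leq \max \left\{ W_\mu, \, (pW_\mu)^{(\mu+1)/(p\mu+1)} \right\}.
\end{equation}
To see this, consider $\nu$ as a real variable. On $[\mu,p\mu]$, the
derivative of $B(\mu,\nu)$ has the sign of the increasing function
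$(\nu+1)^2/\nu-(\mu+1)\log(pW_\mu)$, so the maximum is attained at an
end point. For $\nu \geq p\mu$, it has the sign of
$(\nu+1)/\nu-\log(\nu W_\mu/\mu) \leq 7/6-\log 4<0$. Note that the
exponent in (\ref{B2}) decreases with $\mu$. Condition (a) will be
immediate for each of our choices, so we only check (b).

Let $p \geq 7$ and take $W_\nu=7/4$ for $\nu \geq 2$. Then (b)
follows from (\ref{B1}) and (\ref{B2}), because
$(7p/4)^{3/(2p+1)}<1.66$. Since $p^{t/k} \leq p^{1/p} \leq 7^{1/7}$,
we obtain $R(f,p^m)<2.32$.

Let $p=5$. Take $W_2=W_3=W_4=5^{1/3}$, and $W_\nu=5^{4/11}$ for
$\nu \geq 5$. The six numbers $B(\mu,\nu)$ with $\mu<\nu \leq 4$ are
less than $1.53$. For $\nu \geq 5$ we use (\ref{B1}) and (\ref{B2}).
The second entry in (\ref{B2}) is $5^{4/11}$ for $\mu=2$ and at most
$5^{15/44}$ for $\mu \geq 3$. So the sequence is admissible. The
right hand side of (\ref{RW}) is at most $5^{1/5+1/3}<2.36$ if
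$k \leq 5$, and at most $5^{1/6+4/11}<2.35$ if $k \geq 6$.

Let $p=3$. Take
\[
W_2=3^{1/3}, \qquad W_3=3^{1/2}, \qquad W_4=7/4, \qquad W_8=1.85,
\]
and $W_\nu=3^{3/5}=1.933\ldots$ for all other $\nu \geq 5$. The
second entry in (\ref{B2}) is $3^{4/7}$ for $\mu=2$, is $3^{3/5}$ for
$\mu=3$, is less than $1.9$ for $\mu=4$ and is at most
$(3^{8/5})^{3/8}=3^{3/5}$ for $\mu \geq 5$. This gives (b) for
$\nu \notin \{2,3,4,8\}$. For these four values, we read it off from
the following upper bounds for $B(\mu,\nu)$, which come from
(\ref{B}). The last row will be used in a moment.
\[
\begin{array}{c|cccccccc}
\mu & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
\nu=2 & 1.39 \\
\nu=3 & 3^{1/2} & 1.5 \\
\nu=4 & 1.742 & 1.61 & 1.67 \\
\nu=8 & 1.59 & 1.80 & 1.849 & 1.68 & 1.73 & 1.75 & 1.82 \\
\nu=9 & 1.56 & 1.76 & 1.94 & 1.72 & 1.73 & 1.72 & 1.75 & 1.76
\end{array}
\]
The right hand side of (\ref{RW}) is less than $2.28$ for $k \leq 5$
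and at most $1.85 \cdot 3^{2/9}<2.362$ for $k=9$. In all other cases
except $(k,t)=(10,2)$, we have $t/k \leq 2/11$, and it is at most
$3^{2/11+3/5}<2.361$.

Suppose finally that $k=10$ and $t=2$, and put $g=f/3^m$. The
coefficient of $x^9$ in $f$ is a unit, so $x^8$ occurs in $\bar{h}$,
and $\bar{h}$ is not a cube. Consequently, no multiplicity is equal
to 9 and at most two are equal to 3. If $\tau \leq 5$, the trivial
bound gives $R(f,3^m) \leq 3^{7/10}<2.2$. If $\tau \geq 6$, then
$(9/\mu)F_\mu(\tau) \leq 1$ for every $\mu$, and thus
$3^{\tau/10}F_\mu(\tau) \leq (\mu/9)B(\mu,9)$. By (\ref{oneroot}) and
the table,
\[
R(f,3^m) \leq 3^{1/5} \left( \frac{2}{3} \cdot 1.94
+ \frac{1}{3} \cdot 1.76 \right) < 2.35. \qquad \Box
\]

\vspace{0.3cm}

\noindent \textsl{Remark.} For $p \geq 5$, the second statement is
not an improvement of the bounds in \cite{Cochrane}. We proved it to
keep the paper self-contained. The value $3^{3/5}$ also occurs there.
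What we need in addition for $p=3$ is the treatment of the small
degrees.

\section{Bounds for the prime two}

\noindent \textsl{Setting of Propositions 3 and 4.} Let $p=2$. Define
numbers $c_\nu$ by
\[
\begin{array}{c|cccccc}
\nu & 1 & 2 & 3 & 4,\ldots,7 & 8,\ldots,14 & 15 \\ \hline
c_\nu & -2 & -1 & -1.25 & -0.57 & 0 & -0.4
\end{array}
\]
and by $c_\nu=s$ if $15 \cdot 2^{s-1}<\nu \leq 15 \cdot 2^s$ for an
integer $s \geq 1$. Put
\[
\theta_\mu = 2(\mu+1)+c_\mu \qquad \mbox{and} \qquad
G_\mu(\tau) = \min \left\{ 1, \, 2^{(\theta_\mu-\tau)/(\mu+1)} \right\}.
\]
The numbers $\theta_\mu$ increase with $\mu$. For $1 \leq i \leq j$,
let $c(i,j)$ be the smallest real number for which
\begin{equation} \label{cij}
\frac{G_i(\tau)+G_j(\tau)}{2} \leq 2^{1+(c(i,j)-\tau)/(i+j+1)}
\qquad \mbox{for all } \tau \in \mathbb{R}.
\end{equation}
We estimate these numbers in Lemma 2 below. The two multiplicities of
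a polynomial $g$ are denoted by $\mu' \leq \mu''$.

\vspace{0.5cm}

\noindent \textbf{Proposition 3.} Every $g$ of type $\nu \geq 2$ and
level $\tau$ satisfies
\[
|I(g)| \leq 2^{1+(c_\nu-\tau)/(\nu+1)}.
\]
Moreover, if $\tau \geq 3$ and $\mu \geq \max\{1,\mu(a)\}$, then
\begin{equation} \label{G}
|I(g_a)| \leq G_\mu(\tau).
\end{equation}

\noindent \textbf{Proof.} We use induction on $\tau$, for all $\nu$
at once. For $\tau \leq 2$ the trivial bound is enough, because
$\nu+1+c_\nu \geq 2$. Let $\tau \geq 3$. For $\mu=1$, the inequality
(\ref{G}) is contained in Lemma 1. For $\mu \geq 2$, it follows from
the induction hypothesis, since $g_a$ has type $\mu$ and level
between $\tau-\mu-1$ and $\tau-1$.

If $\mu'=0$, we get $|I(g)| \leq G_\nu(\tau)/2$, which is enough.
Otherwise, put $i=\mu'$ and $j=\nu-i \geq \mu''$. Then
$|I(g)| \leq (G_i(\tau)+G_j(\tau))/2$, and we are done if
$c(i,j) \leq c_\nu$. Lemma 2 gives this inequality in the following
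cases.
\begin{itemize}
\item Let $j-i \geq 2$. If $\nu \neq 15$, then $c_i,c_j \leq c_\nu$
and thus $c(i,j)<c_\nu$. If $\nu=15$, then $j-i \geq 3$ and
$c(i,j) \leq -0.9$.
\item Let $j-i \leq 1$ and $\nu \geq 16$, and put $s=c_\nu$. Then
$j \leq 15 \cdot 2^{s-1}$, so $c_i,c_j \leq s-1$ and $c(i,j) \leq s$.
\item The pairs $(1,2)$, $(3,4)$ and $(7,8)$ are treated separately
in the lemma. Moreover, $c(1,1) \leq -1$, $c(2,3) \leq -1+0.7/3$ and
$c(i,i+1) \leq -0.43$ for $i=4,5,6$.
\end{itemize}

We are left with $2 \leq i=j \leq 7$, where we have to use that
$\tau$ is an integer. The trivial bound is enough for $\tau \leq 2i$,
and also for $\tau=2i+1$ if $i \geq 4$. For $\tau \geq 2i+2$, we
claim that $|I(g)| \leq G_i(\tau)$ is enough. As $G_i$ decays faster
than the bound that we want, we only have to check this for
$\tau=2i+2$. There it amounts to
\[
\frac{c_i}{i+1} \leq \frac{c_{2i}-1}{2i+1},
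\]
which is true for $i=2,\ldots,7$.

Two cases remain. If $i=3$ and $\tau=7$, both $g_0$ and $g_1$ have
type 3 and level at least 3. Each of them has a multiplicity which is
at most 1, so Lemma 1 gives
$|I(g)| \leq (1+2^{-1/2})/2<2^{-0.57/7}$. If $i=2$ and $\tau=5$, then
$\bar{h}=x^2(x+1)^2$, and Lemma 3 gives
\[
|I(g)| \leq \cos(\pi/8) = 0.9238\ldots < 0.9240\ldots = 2^{-0.57/5}.
\qquad \Box
\]

\vspace{0.3cm}

We now prove the two lemmas that we used. Neither of them depends on
Proposition 3.

\vspace{0.5cm}

\noindent \textbf{Lemma 2.} We have
$c(i,j) \leq \max\{c_i,c_j\}+\varepsilon$, where $\varepsilon$ is
given by
\[
\begin{array}{c|cccc}
j-i & 0 & 1 & 2 & \geq 3 \\ \hline
\varepsilon & 1 & 0.7/(i+1) & -0.25 & -0.9
\end{array}
\]
Moreover, $c(1,2)<-1.25$, $c(3,4)<-0.9$ and $c(7,8)<-0.4$.

\vspace{0.5cm}

\noindent \textbf{Proof.} Put $n=i+j+1$, $a=i+1$ and
$\ell(u)=1-\log_2(1+4^{-u})$. The function
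$2^{\tau/n}(G_i(\tau)+G_j(\tau))$ increases for $\tau \leq \theta_i$,
is convex on $[\theta_i,\theta_j]$ and decreases for
$\tau \geq \theta_j$. Its maximum is thus attained at $\theta_i$ or
at $\theta_j$, and
\begin{equation} \label{endpoints}
n+c(i,j) = \max \left\{ \theta_i, \; \theta_j
- n \, \ell\Big( \frac{\theta_j-\theta_i}{2a} \Big) \right\}.
\end{equation}
For the three special pairs, the right hand side is $2.747\ldots$,
$7.058\ldots$ and $15.572\ldots$ respectively. This proves the last
statement.

For the first statement, we replace $c_i$ and $c_j$ by their maximum,
which can only enlarge $G_i$ and $G_j$. Put $\delta=j-i$ and
$u=\delta/a$, so that $n=2a+\delta-1$. The computation which gave
(\ref{endpoints}) now gives
\[
c(i,j) \leq \max\{c_i,c_j\} + \max\{1-\delta,-E\},
\qquad \mbox{where } E=n\ell(u)-\delta-1.
\]
We always have $1-\delta \leq \varepsilon$, so we must show that
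$E \geq -\varepsilon$. Note that
\[
\ell(u) = u-\log_2 \cosh(u \log 2) \geq u-0.35u^2.
\]
This settles $\delta=0$ and $\delta=1$. If $2 \leq \delta \leq a$,
it yields
\[
E \geq \delta-1-0.7\,\delta u+(\delta-1)u(1-0.35u).
\]
For fixed $\delta$, the right hand side is a concave function of
$u \in [0,1]$. Its values at the end points are $\delta-1$ and
$0.95\,\delta-1.65$. Hence $E \geq 0.25$ if $\delta=2$, and
$E \geq 1.2$ if $\delta \geq 3$.

Finally, let $\delta>a$. Because $\log_2(1+x) \leq 1.45x$, we have
\[
E \geq 2a-2-1.45\,(2a-1+au)\,4^{-u},
\]
and the right hand side increases with $u$. If $a \geq 3$, we use
$u \geq 1$ and get $E \geq 0.9125a-1.6375 \geq 1.1$. If $a=2$, we use
$u \geq 3/2$ and get $E \geq 0.9125$. $\qquad \Box$

\vspace{0.5cm}

\noindent \textbf{Lemma 3.} Suppose that $g$ has level 5 and that
$\bar{h}=x^2(x+1)^2$. Then $|I(g)| \leq \cos(\pi/8)$.

\vspace{0.5cm}

\noindent \textbf{Proof.} It is enough to prove this bound for
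$I(g_a)$, where $a \in \{0,1\}$. We have $\bar{h}(a+x)=x^4+x^2$, so
$h_2$ is odd and $h_3$ is even. By (\ref{taylor}),
\[
g_a(y)-g(a) \equiv \frac{h_0y}{16}+\frac{h_1y^2}{16}
+\frac{h_2y^3}{12}+\frac{h_3y^4}{8}.
\]
Consequently, the third difference of $g_a$ is congruent to
$h_2/2+h_3(6y+9)/2$, and thus to $1/2$, for every
$y \in \mathbb{Z}_2$.

Write $I(g_a)=\omega|I(g_a)|$ with $|\omega|=1$, and
$\psi(g_a(y))=\omega \exp(\sqrt{-1}\,\varphi(y))$ with
$-\pi<\varphi(y) \leq \pi$. The third difference of $\varphi$ is an
odd multiple of $\pi$, so
\[
|\varphi(y+3)|+3|\varphi(y+2)|+3|\varphi(y+1)|+|\varphi(y)| \geq \pi.
\]
By integrating over $\mathbb{Z}_2$, we get
$\int |\varphi| \geq \pi/8$. The cosine lies below its tangent line
at $\pi/8$ on all of $[0,\pi]$. On $[0,\pi/2]$ this follows from
concavity, and on $[\pi/2,\pi]$ it follows from convexity and the
values at the end points. Therefore
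\[
|I(g_a)| = \int \cos \varphi \leq \cos\frac{\pi}{8}
- \sin\frac{\pi}{8} \left( \int |\varphi| - \frac{\pi}{8} \right)
\leq \cos\frac{\pi}{8}. \qquad \Box
\]

\vspace{0.5cm}

\noindent \textbf{Proposition 4.} If $(k,t) \neq (8,3)$, then
$R(f,2^m) \leq 2^{1.245}<2.3702$.

\vspace{0.5cm}

\noindent \textbf{Proof.} By (\ref{ratio}) and Proposition 3, we have
$R(f,2^m) \leq 2^{1+(c_{k-1}+t)/k}$. So we are done if
\[
c_{k-1}+t \leq 0.245k.
\]
If $k \geq 32$ and $s=c_{k-1}$, then $s \geq 2$ and
$15 \cdot 2^{s-1}+2 \leq k<2^{s+4}$, so
$c_{k-1}+t \leq 2s+3 \leq 0.245k$. For $3 \leq k \leq 31$ and
$2^t \leq k$, one sees from the definition of $c_{k-1}$ that the
inequality fails only if
\[
k=5, \ t=2, \qquad \mbox{or} \qquad 8 \leq k \leq 12, \ t=3,
\qquad \mbox{or} \qquad 17 \leq k \leq 20, \ t=4.
\]
Suppose that we are in one of these cases, with $k \neq 8$, and put
$g=f/2^m$. If $\tau \leq 2$, the trivial bound gives $R(f,2^m)<2$.
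Let $\tau \geq 3$.

For $a \in \{0,1\}$, the polynomial $f(a+x)$ is primitive and has the
same $t$ as $f$. Because $2^t<k<2^{t+1}$, its coefficient of
$x^{2^t}$ is odd. So $x^{2^t-1}$ occurs in $\bar{h}(a+x)$. This has
two consequences. First, $\bar{h}(a+x) \neq x^{k-1}$, and hence
$\mu'' \leq k-2$. Second, $\mu'<2^{t-1}$ if $k \neq 12$. Indeed,
otherwise
\[
\bar{h} = \big( x^{2^t}+x^{2^{t-1}} \big) Q \qquad \mbox{with }
\deg Q \leq k-1-2^t \leq 2^{t-1}-2,
\]
and $x^{2^t-1}$ does not occur in such a product.

Put $i=\max\{1,\mu'\}$ and $j=k-1-i$. Then $j \geq \mu''$, and
$i<2^{t-1}$ unless $k=12$. By (\ref{G}) and (\ref{cij}), we have
$R(f,2^m) \leq 2^{1+(c(i,j)+t)/k}$. Lemma 2 gives the following
bounds.
\[
\begin{array}{c|c|c|c}
k & \mbox{possible pairs} & c(i,j) \mbox{ is at most}
& 0.245k-t \mbox{ is at least} \\ \hline
5 & (1,3) & -1.5 & -0.775 \\
9 & j \leq 7, \ j-i \geq 2 & -0.82 & -0.795 \\
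10,11 & j \leq 9, \ j-i \geq 3 & -0.9 & -0.55 \\
12 & (5,6) \mbox{ or } j-i \geq 3 & -0.45 & -0.06 \\
17 & j \leq 15, \ j-i \geq 2 & -0.25 & 0.165 \\
18,19,20 & j \leq 18, \ j-i \geq 3 & 0.1 & 0.41
\end{array}
\]
In every row, $c(i,j)+t \leq 0.245k$. $\qquad \Box$

\section{The best constant in Hua's estimate}

Recall that $C$ is defined by (\ref{constant}). Equivalently,
\[
C^2 = \frac{41}{16} + 2\cos\frac{3\pi}{2048}
+ \frac{\sqrt{2}}{2}\cos\frac{29\pi}{2048}
+ \frac{\sqrt{2}}{4}\cos\frac{\pi}{64} = 5.622013\ldots.
\]
We first study the configuration in which this number appears.

\vspace{0.5cm}

\noindent \textbf{Proposition 5.} Let $p=2$. Suppose that $g$ has
degree 8, level 9 and multiplicities 3 and 4. Then
$2^{3/2}|I(g)| \leq C$.

\vspace{0.5cm}

\noindent \textbf{Proof.} Because $2^{3/2} \cdot 0.838<C$, we may
assume that $|I(g)|>0.838$. After a translation, $\mu(0)=3$ and
$\mu(1)=4$.

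In the first step, we determine the shape of $g$ on the residue
classes modulo 4. The polynomial $g_0$ has type 3 and level at least
5, and $|I(g_0)|>0.676$. Its level is exactly 5, since otherwise
Proposition 3 gives $|I(g_0)|<0.57$. By Lemma 1, we would have
$|I(g_0)| \leq 1/2$ if one of its multiplicities were 0 or if both
were 1. So they are 1 and 2. By Hensel's lemma, we can translate $x$
by an element of $2\mathbb{Z}_2$ such that $g'(0)=0$ and such that
$g_0$ has multiplicity 1 at $0$. We may also assume that $g(0)=0$.

Put $\gamma_r(z)=g(r+4z)$ for $r=0,1,2,3$. Then $I(g)$ is the mean of
the four numbers $I(\gamma_r)$, and $|I(\gamma_0)| \leq 2^{-3/2}$ by
Lemma 1. Hence
\[
|I(\gamma_r)| > 4 \cdot 0.838-2-2^{-3/2} > 0.998
\qquad \mbox{for } r=1,2,3.
\]
As $g_1$ has type 4 and level at least 4, Lemma 1 now forces both of
its multiplicities to be 2. So $\gamma_1$, $\gamma_2$ and $\gamma_3$
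are of type 2, and by Proposition 3 their levels are at most 2. By
integrating the derivative term by term, we see that for $r=1,2,3$
\[
\gamma_r(z)-\gamma_r(0) \equiv \frac{b_1z}{4}+\frac{b_2z^2}{8}
+\frac{b_3z^3}{4}+\frac{b_4z^4}{8},
\]
with $b_1,\ldots,b_4 \in \mathbb{Z}_2$ depending on $r$. Modulo
$\mathbb{Z}_2$, this function has period 4. Thus $|I(\gamma_r)|$ is
the absolute value of a mean of four eighth roots of unity. If they
are not all equal, it is at most $(1+\cos(\pi/8))/2<0.97$. We
conclude that there are $A_1,A_2,A_3 \in \mathbb{Q}_2$ with
\[
g(x) \equiv A_r \qquad \mbox{for all } x \in r+4\mathbb{Z}_2,
\quad r=1,2,3.
\]

For the remaining class, we apply (\ref{taylor}) to $g_0$ at the
point $0$. This gives
\begin{equation} \label{gammazero}
\gamma_0(z) \equiv \frac{uz^2}{16}+\frac{u'z^3}{4}+\frac{u''z^4}{8},
\end{equation}
with $u,u',u'' \in \mathbb{Z}_2$ and $u$ odd. After replacing $g$ by
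$-g$ if necessary, we have $u \equiv 1 \bmod 4$. For odd $z$, we have
$\gamma_0(z+4)-\gamma_0(z) \equiv 1/2$, so the odd $z$ do not
contribute to $I(\gamma_0)$. Since $\gamma_0(2w) \equiv w^2/4$, we
find
\begin{equation} \label{gauss}
I(\gamma_0) = \frac{1+\sqrt{-1}}{4} = 2^{-3/2} e(1/8).
\end{equation}

In the second step, we find the relations between the phases. Put
$v=u+2u''$, which is odd. Then $g(\pm 4) \equiv v/16 \pm u'/4$.
Because $g$ has degree 8, we have
\[
\sum_{j=0}^{9} (-1)^j \binom{9}{j} g(x+j) = 0.
\]
For $x=-4$, $x=-5$ and $x=-3$, this identity becomes respectively
\begin{align*}
136A_1-120A_2+120A_3 & \equiv g(-4)+9g(4) \equiv 5v/8, \\
120A_1-120A_2+136A_3 & \equiv 9g(-4)+g(4) \equiv 5v/8, \\
136A_1-136A_2+120A_3 & \equiv 36g(4) \equiv v/4.
\end{align*}
The first two congruences give $16(A_1-A_3) \equiv 0$. If
$A_1 \not\equiv A_3$, then
\[
|I(g)| \leq \frac{2\cos(\pi/16)+1+2^{-3/2}}{4} < 0.83.
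\]
So $A_1 \equiv A_3$. The first and the third congruence now give
\[
16A_2 \equiv 3v/8 \qquad \mbox{and} \qquad
256A_1 \equiv 120A_2+5v/8.
\]
Hence $A_2 \equiv 1/8+\beta/128$ for an odd integer $\beta$ with
$|\beta|<64$ and $v \equiv 3\beta \bmod 8$. It follows that
$256A_1 \equiv 45\beta/16$, so that $A_1 \equiv 1/8+\alpha/4096$ for
an integer $\alpha \equiv 13\beta \bmod 16$. With (\ref{gauss}), we
obtain
\begin{equation} \label{phases}
|I(g)| = \left| \frac{1}{2} \, e\Big(\frac{\alpha}{4096}\Big) + Z_\beta \right|,
\qquad \mbox{where }
Z_\beta = \frac{1}{4} \, e\Big(\frac{\beta}{128}\Big) + \frac{\sqrt{2}}{16}.
\end{equation}

In the last step, we maximize this expression. If $|\beta| \geq 3$,
then $|Z_\beta| \leq |Z_3|=0.3376\ldots$, which contradicts
$|I(g)|>0.838$. So $\beta=\pm 1$. Changing the signs of both $\alpha$
and $\beta$ does not affect (\ref{phases}), so we may take $\beta=1$
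and $\alpha \equiv 13 \bmod 16$. The argument of $Z_1$ is
$2\pi\xi/4096$ with $\xi=23.64\ldots$. Among the integers congruent
to 13 modulo 16, the one closest to $\xi$ is 29. Thus (\ref{phases})
is maximal for $\alpha=29$, and its value there is $2^{-3/2}C$.
$\qquad \Box$

\vspace{0.5cm}

\noindent \textsl{Example.} Take
\[
f_0(x) = 7x^8+8x^6-322x^4+848x^2 \qquad \mbox{and} \qquad g=f_0/2^{12}.
\]
If $x$ is odd, write $x^2=1+8w$. If $x \equiv 2 \bmod 4$, write
$x^2=4+32w$. By expanding, we find modulo 4096 that
\[
f_0(x) \equiv \left\{ \begin{array}{ll}
541+2048(w+w^3) \equiv 541 & \mbox{if } x \mbox{ is odd}, \\
544+2048(w+w^2) \equiv 544 & \mbox{if } x \equiv 2 \bmod 4, \\
256(5z^2-2z^4) & \mbox{if } x=4z.
\end{array} \right.
\]
The last line has the form (\ref{gammazero}) with $u=5$, so
(\ref{gauss}) holds. We get
\[
S(f_0,2^{12}) = e\Big(\frac{1}{8}\Big) \left( 2048 \, e\Big(\frac{29}{4096}\Big)
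+ 1024 \, e\Big(\frac{1}{128}\Big) + 256\sqrt{2} \right),
\]
and after division by $2^{21/2}$ this gives $R(f_0,2^{12})=C$.

For $n \geq 1$, put $f_n(x)=2^{8n}f_0(x/2^n)$. This is a primitive
polynomial over $\mathbb{Z}$ with $f_n'/8 \equiv x^7 \bmod 2$ and
$f_n(2y)=2^8f_{n-1}(y)$. By Lemma 1, the odd $x$ do not contribute to
$S(f_n,2^{12+8n})$. It follows by induction that
$R(f_n,2^{12+8n})=C$ for every $n$.

\vspace{0.5cm}

\noindent \textbf{Theorem.} Let $C=2.371078\ldots$ be the number
defined by (\ref{constant}). Then,
\begin{enumerate}
\item for every prime power $p^m$ and every primitive polynomial
$f \in \mathbb{Z}[x]$ of degree $k$, we have
\[
|S(f,p^m)| \leq C \, p^{m(1-1/k)},
\]
\item for given $p$, $k$ and $m$, equality holds for some $f$ if and
only if $p=2$, $k=8$ and $m \in \{12,20,28,\ldots\}$, and
\item the supremum $C_p(k)$ of $R(f,p^m)$ over all $m$ and all
primitive $f$ of degree $k$ satisfies
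\[
\lim_{k \rightarrow \infty} C_p(k) = p^{1/(p-1)}
\qquad \mbox{and} \qquad
\lim_{k \rightarrow \infty} \, \sup_p C_p(k) = 2.
\]
\end{enumerate}

\vspace{0.3cm}

\noindent \textbf{Proof.} (1) and (2) The example shows that equality
occurs in the stated cases. If $k \leq 2$, if $p$ is odd, or if $p=2$
and $(k,t) \neq (8,3)$, then $R(f,p^m)<C$ by Section 2, Proposition 2
and Proposition 4. So let $p=2$ and $k=8$. We prove by induction on
$m$ that $R(f,2^m) \leq C$, with strict inequality unless
$m \in \{12,20,28,\ldots\}$. We may suppose that $t=3$. Then the
leading coefficient of $f$ is odd and $\deg \bar{h}=7$, where
$g=f/2^m$. For $m \leq 9$, the trivial bound gives
$R(f,2^m) \leq 2^{9/8}<C$. Let $m \geq 10$, so that
$\tau=m-3 \geq 7$. There are three possibilities.

If $\mu'=0$, then $I(g)=I(g_a)/2$ for some $a \in \{0,1\}$. Write
$g_a=g(a)+\widetilde{f}/2^{\widetilde{m}}$, where $\widetilde{f}$ is
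primitive of degree 8. All non-constant coefficients of $f(a+2y)$ are
even, and the leading one has valuation 8. Hence
$m-8 \leq \widetilde{m}<m$. We have
\[
R(f,2^m) = 2^{(m-8-\widetilde{m})/8} \, R(\widetilde{f},2^{\widetilde{m}}),
\]
and the induction hypothesis gives what we want.

If $\mu' \in \{1,2\}$, then $c(\mu',7-\mu') \leq -1.47$ by Lemma 2.
By (\ref{G}) and (\ref{cij}), we get
$R(f,2^m) \leq 2^{1+1.53/8}<C$.

If $\mu'=3$, then $\mu''=4$, because the remaining linear factor of
$\bar{h}$ has a root. By (\ref{G}),
\[
R(f,2^m) \leq U(\tau) := 2^{(\tau+3)/8} \, \frac{G_3(\tau)+G_4(\tau)}{2}.
\]
We have $U(7)<2.33$, $U(8)<2.35$ and $U(10)<2.31$, and $U$ decreases
for $\tau \geq \theta_4=9.43$. So $R(f,2^m)<C$ unless $\tau=9$. In
that case $m=12$, and Proposition 5 gives $R(f,2^m) \leq C$.

(3) Let $k \geq p$, take $f=x(x-1)\cdots(x-k+1)$ and let $p^m$ be the
highest power of $p$ which divides $k!$. All values of $f$ are
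divisible by $p^m$, so $R(f,p^m)=p^{m/k}$. By Legendre's formula,
$m \geq k/(p-1)-1-\log_p k$. Therefore
\[
C_p(k) \geq p^{1/(p-1)} (pk)^{-1/k}.
\]
On the other hand, Proposition 2 gives
$C_p(k) \leq p^{1/(p-1)}k^{3/k} \leq 2k^{3/k}$ for every $p$ and
every $k \geq 3$. Both limits follow. $\qquad \Box$

\vspace{0.5cm}

\noindent \textsl{Remark.} (1) Let $q$ be a positive integer with
$\omega(q)$ distinct prime factors, and let $f$ be primitive at each
of them. By the Chinese remainder theorem, we obtain
$|S(f,q)| \leq C^{\omega(q)}q^{1-1/k}$, and $C$ is the smallest number
for which this holds for all $f$ and $q$. \\
(2) We do not claim that the bound $2.362$ for the odd primes is
sharp. It only serves to show that they stay below $C$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{Chen} J.~R. Chen, \textsl{On Professor Hua's estimate of
exponential sums}, Sci. Sinica \textbf{20} (1977), 711--719.

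\bibitem{Cochrane} T. Cochrane, \textsl{Exponential sum bound of
Mordell and Hua}, Acta Arith. \textbf{218} (2025), 137--174.

\bibitem{CochraneGranville} T. Cochrane and A. Granville,
\textsl{Mixed character sums modulo prime powers}, arXiv:2604.02614.

\bibitem{CKOSW} T. Cochrane, K. Kydoniatis, M. Ostergaard, C. Spencer
and K. Wilson, \textsl{Solutions to the polynomial congruence
$f_1(x_1)+\cdots+f_n(x_n) \equiv c$ mod $q$ with restricted
variables}, arXiv:2612.04109.

\bibitem{CZPure} T. Cochrane and Z. Zheng, \textsl{Pure and mixed
exponential sums}, Acta Arith. \textbf{91} (1999), 249--278.

\bibitem{CZChalk} T. Cochrane and Z. Zheng, \textsl{On upper bounds
of Chalk and Hua for exponential sums}, Proc. Amer. Math. Soc.
\textbf{129} (2001), 2505--2516.

\bibitem{Hua} L.-K. Hua, \textsl{On an exponential sum}, J. Chinese
Math. Soc. \textbf{2} (1940), 301--312.

\bibitem{IbadulaSegers} D. Ibadula and D. Segers,
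\textsl{Determination of the real poles of the Igusa zeta function
for curves}, arXiv preprint, June 2010.

\bibitem{Mordell} L.~J. Mordell, \textsl{On a sum analogous to a
Gauss's sum}, Quart. J. Math. \textbf{3} (1932), 161--167.

\bibitem{Nechaev} V.~I. Nechaev, \textsl{Estimate of a complete
rational trigonometric sum}, Mat. Zametki \textbf{17} (1975),
839--849.

\bibitem{NechaevTopunov} V.~I. Nechaev and V.~L. Topunov,
\textsl{Estimation of the modulus of complete rational trigonometric
sums of degree three and four}, Trudy Mat. Inst. Steklov.
\textbf{158} (1981), 125--129.

\bibitem{Weil} A. Weil, \textsl{On some exponential sums}, Proc. Nat.
Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
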